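\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

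\title{Curve counting in the fibres of genus one fibrations and the normalization conjecture of Oberdieck and Schimpf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oberdieck and Schimpf conjectured a product formula for the stable pair invariants in the fibre classes of a Weierstrass elliptic threefold. We prove their formula, and extend it to all threefolds fibred in reduced curves of genus one with trivial dualizing sheaf. No section is required, fibres may be reducible, and the threefold need not be Calabi--Yau. The Gromov--Witten potentials in these classes are explicit quasi-Jacobi forms, which specialize to Eisenstein series for~$\Gamma_1(N)$. The proof rests on a classification of the characteristic classes of degree four for families of genus one curves.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective threefold and $B$ a smooth projective surface. In this paper a \emph{genus one fibration} is a flat morphism $\pi\colon X\to B$ all of whose fibres are connected, reduced and have trivial dualizing sheaf. Then $\cN:=R^1\pi_*\cO_X$ is a line bundle and $\omega_\pi=\pi^*\cN^{-1}$. In particular, $K_X$ has degree zero on every curve contracted by~$\pi$, and the moduli spaces of stable pairs \cite{PT} supported on such curves have virtual dimension zero. Write $P_{n,\beta}$ for their virtual counts, where $\beta$ is the curve class and $n$ the Euler characteristic.

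Choose very ample line bundles $H_1,\ldots,H_k$ spanning $\mathrm{NS}(X)_\Q$, and let $\deg\beta:=(H_i\cdot\beta)_i\in\Z^k$. Our object of study is the series
\begin{equation}\label{eq:Z}
Z_\pi \;:=\; \sum_{\pi_*\beta=0}\ \sum_{n\in\Z} P_{n,\beta}\,(-p)^n\,Q^{\deg\beta}\qquad (Q^d=Q_1^{d_1}\cdots Q_k^{d_k}).
\end{equation}
The modularity conjectures of \cite{HKK,OS} concern series which have been divided by~$Z_\pi$. We ask two things about this denominator:
\begin{enumerate}[\upshape (I)]
\item Is there a closed formula for $Z_\pi$ in terms of classical invariants of the fibration?
\item Which modular properties do the coefficients of $\log Z_\pi$ around $p=1$ have?
\end{enumerate}
Both are settled here by way of a third question, in which no threefold appears:
\begin{enumerate}
\item[\upshape (III)] Which cohomology classes of degree four can be attached functorially to families of genus one curves?
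\end{enumerate}
Throughout, $F\in\Z^k$ is the degree of a fibre, and
\[
q:=Q^F,\qquad \ell:=c_1(\cN),\qquad \chi:=\int_B\bigl(c_2(T_B)+c_1(T_B)\,\ell+\ell^2\bigr),\qquad \mathsf{M}(x):=\prod_{n\geq1}(1-p^nx)^n .
\]

\subsection{The normalization conjecture}
If $\pi$ has a section and integral fibres, then $X$ is a Weierstrass model and $\cN$ is the normal bundle of the section. The following statement was conjectured by Oberdieck and Schimpf \cite[\S1.3]{OS}.

\begin{thm}\label{thm:OS}
For every smooth Weierstrass model $\pi\colon X\to B$ one has
\[
Z_\pi\;=\;\prod_{m\geq1}(1-q^m)^{-\chi}\prod_{n,m\geq1}(1-p^nq^m)^{-n\int_Xc_3(T_X\otimes\omega_X)} .
\]
\end{thm}

For Calabi--Yau threefolds this is a theorem of Toda \cite[Theorem~6.9]{Tod}. His proof uses weighted Euler characteristics, which do not compute the invariants of a general threefold. Oberdieck and Schimpf verified the formula for the product of a surface with an elliptic curve, and for the product of an elliptic surface with a curve. In both of these cases the second factor is trivial.

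\subsection{Reducible fibres and Eisenstein series}
Write $0<\gamma<F$ if $\gamma\in\Z^k$ satisfies $0<\gamma_i<F_i$ for all~$i$. In Definition~\ref{def:nu} we attach to each such $\gamma$ an intersection number $\nu_\gamma=\nu_{F-\gamma}\in\Z$ on~$B$. It is the virtual number of components of degree $\gamma$ in fibres of Kodaira type~$I_2$, and it vanishes when all fibres are integral. It is also defined when reducible fibres occur over curves in~$B$. Put
\[
\nu_F:=-\int_Xc_3(T_X\otimes\omega_X).
\]

\begin{thm}\label{thm:main}
For every genus one fibration one has
\begin{equation}\label{eq:main}
Z_\pi\;=\;\prod_{m\geq1}\frac{\mathsf{M}(q^m)^{\nu_F}}{(1-q^m)^{\chi}}\ \prod_{0<\gamma<F}\ \prod_{m\geq0}\mathsf{M}(Q^\gamma q^m)^{\nu_\gamma},
\end{equation}
and the exponents satisfy
\begin{equation}\label{eq:sum}
\nu_F+\sum_{0<\gamma<F}\nu_\gamma\;=\;60\int_B\ell^2 .
\end{equation}
\end{thm}

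Theorem~\ref{thm:OS} is the special case of a Weierstrass model, for which all $\nu_\gamma$ with $0<\gamma<F$ vanish.

\begin{remark}
In the language of Gopakumar and Vafa, \eqref{eq:main} says the following about contracted classes. All invariants of genus at least two vanish. Those of genus one equal $\chi$ in the classes $mF$, and vanish otherwise. Those of genus zero equal $\nu_\gamma$ in the classes $\gamma+mF$, for $0<\gamma<F$ or $\gamma=F$, and vanish otherwise.
\end{remark}

Let $\GW_{g,d}$ be the sum of the connected genus $g$ Gromov--Witten invariants of $X$ over all $\beta$ with $\pi_*\beta=0$ and $\deg\beta=d$. For $g\geq2$ let $\mathcal{F}_g:=\sum_d\GW_{g,d}\,Q^d$, where constant maps are included. For even $w\geq2$ consider the Kronecker--Eisenstein series
\[
E_w(\tau,z):=\sum_{m}\sum_{n}\frac{1}{(z+m\tau+n)^w},\qquad e_w(\tau):=\sum_m\sideset{}{'}\sum_n\frac1{(m\tau+n)^w}.
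\]
The function $E_w$ is a meromorphic Jacobi form of weight $w$ and index zero if $w\geq4$, and a quasi-Jacobi form if $w=2$.

\begin{thm}\label{thm:modular}
Let $\pi$ be a genus one fibration and $g\geq2$.
\begin{enumerate}[\upshape (i)]
\item With $Q_j=e^{2\pi\ii t_j}$ and $\tau=F\cdot t$, one has
\[
\mathcal{F}_g\;=\;\frac{|B_{2g}|}{8g(g-1)\,(2\pi\ii)^{2g-2}}\Bigl(\nu_F\,e_{2g-2}(\tau)+\sum_{0<\gamma<F}\nu_\gamma\,E_{2g-2}(\tau,\gamma\cdot t)\Bigr).
\]
\item Let $H$ be a relatively ample line bundle of degree $N$ on the fibres. Under the substitution $Q^{\deg\beta}\mapsto e^{2\pi\ii (H\cdot\beta)\tau'}$, the series $\mathcal{F}_g$ becomes an Eisenstein series in $\tau'$ of weight $2g-2$ for $\Gamma_1(N)$. It is modular for $g\geq3$ and quasimodular for $g=2$.
\end{enumerate}
\end{thm}

Here $B_{2g}$ is a Bernoulli number. Part~(i) is an explicit instance, in base degree zero, of the Jacobi behaviour predicted by Oberdieck and Pixton \cite{OP}. The group $\Gamma_1(N)$ in part~(ii) was proposed on physical grounds, for Calabi--Yau threefolds, by Cota, Klemm and Schimannek \cite{CKS}.

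\subsection{Characteristic classes of families of genus one curves}
One would like to view $\GW_{g,d}$ as the degree of a class pulled back to $B$ from a moduli space of genus one curves. The difficulty is that stable maps to a singular fibre have no perfect obstruction theory of their own, whereas the smoothness of $X$, which provides one, is lost under base change. We therefore keep only the exact sequence
\[
0\to\pi^*\Omega_B\to\Omega_X\to\Omega_\pi\to0,
\]
regarded as an abstract extension. We call such an extension a \emph{smoothing datum}. It survives every base change, and it is enough to construct a virtual class. This turns $\GW_{g,d}$ into a \emph{natural class} in the sense of Definition~\ref{def:natural}, and natural classes can be classified.

\begin{thm}\label{thm:natural}
Let $\alpha$ be a natural class. There are rational numbers $r_1,\ldots,r_4$ and $r_\gamma=r_{F-\gamma}$ such that for every polarized genus one fibration of degree $F$ one has
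\[
\int_B\alpha\;=\;\int_B\bigl(r_1\,c_1(T_B)^2+r_2\,c_2(T_B)+r_3\,c_1(T_B)\,\ell+r_4\,\ell^2\bigr)+\frac12\sum_{0<\gamma<F}r_\gamma\,\nu_\gamma .
\]
\end{thm}

Five threefolds suffice to determine the constants. The strategy of proving universality first and then computing examples is familiar from degree zero Donaldson--Thomas theory \cite{LP}, and the $\nu_\gamma$ play the role of the Noether--Lefschetz numbers in \cite{MP}. We rely on Toda's formula for one Calabi--Yau threefold, on the surgery formulas of Li and Ruan \cite{LR} for another, and on Pardon's theorem \cite{Par} to pass between stable maps and stable pairs.

The results are limited in two ways. We do not treat non-reduced fibres, and we prove nothing about the conjectures of \cite{OS} for classes with $\pi_*\beta\neq0$.

Theorem~\ref{thm:natural} is proved in Section~\ref{sec:families}, which uses no curve counting. Section~\ref{sec:GW} constructs the virtual class. In Section~\ref{sec:examples} we compute the examples and deduce Theorems~\ref{thm:main} and~\ref{thm:modular}.

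\section{Families of genus one curves}\label{sec:families}
Cohomology is taken with rational coefficients. A \emph{genus one curve} is a connected, reduced, projective curve $C$ which is a local complete intersection and has $\omega_C\simeq\cO_C$. A \emph{family} is a flat projective morphism $\pi\colon\cC\to S$ to a smooth quasi-projective variety, whose fibres are genus one curves. The total space may be singular. We again write $\ell=c_1(R^1\pi_*\cO_\cC)$.

Fix $F\in\Z^k_{\geq3}$. A \emph{polarization} of degree $F$ is a tuple of line bundles $H_1,\ldots,H_k$ on $\cC$ such that $H_i$ is very ample of degree $F_i$ on each fibre.

\subsection{Smoothing data}
Embed $\cC$ in a variety which is smooth over~$S$. The conormal sequence is then a two-term locally free resolution of $\Omega_\pi$, and it stays exact on each fibre because the fibres are reduced. Hence $\Omega_\pi$ is flat over $S$ and is the cotangent complex of~$\pi$. On a fibre $C$ the sheaf $\sExt^1(\Omega_C,\cO_C)$ has finite support, so that
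\begin{equation}\label{eq:ext2}
\Ext^2(\Omega_C,\cO_C)=0 .
\end{equation}

\begin{defn}
A \emph{smoothing datum} for a family consists of a vector bundle $T$ of rank two on $S$ and an exact sequence
\begin{equation}\label{eq:datum}
0\to\pi^*T^\vee\to\cG\to\Omega_\pi\to0
\end{equation}
in which $\cG$ is locally free.
\end{defn}

By flatness, a smoothing datum pulls back to a smoothing datum along any morphism $S'\to S$. A genus one fibration will always carry the datum $T=T_B$, $\cG=\Omega_X$.

For an arbitrary extension \eqref{eq:datum}, the sheaf $\cG$ is locally free along a fibre $C$ if and only if $\cG|_C$ is locally free. As $\cG|_C$ has projective dimension at most one, this happens if and only if the connecting map
\begin{equation}\label{eq:criterion}
T\otimes\cO_C\to\sExt^1(\Omega_C,\cO_C)
\end{equation}
is surjective.

\begin{defn}\label{def:natural}
A \emph{natural class} is a rule $\alpha$ which assigns a class in $H^4(S)$ to every family $\cC\to S$ with a polarization of degree $F$ and a smoothing datum, such that
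\begin{enumerate}[\upshape (i)]
\item $\alpha$ is compatible with isomorphisms and with base change;
\item for families with integral fibres, $\alpha$ does not depend on the polarization.
\end{enumerate}
\end{defn}

Let $G$ be a product of general linear groups, and let $\cC_V\to V$ be a $G$-equivariant polarized family, where $V$ has a $G$-linearized ample line bundle. Call it \emph{versal} if the Kodaira--Spencer map $T_vV\to\Ext^1(\Omega_{C_v},\cO_{C_v})$ is surjective for all $v\in V$.

A linear map $\varphi\colon\C^2\to T_vV$ gives an extension of $\Omega_{C_v}$ by $\cO^2$, by pushing out the cotangent sequence of $\cC_V\to V$. Let $V^\circ\subset\Hom(\C^2,T_V)$ be the open set where \eqref{eq:criterion} is surjective. The family over $V^\circ$ has a tautological smoothing datum, which is equivariant for $\Gamma:=G\times\GL_2$.

Let $U$ be a product of spaces of full rank matrices on which $\Gamma$ acts freely, large enough to compute equivariant cohomology in degree four. Applying a natural class $\alpha$ to the family over $(V^\circ\times U)/\Gamma$ gives a class $\alpha_V\in H^4_\Gamma(V^\circ)$.

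\begin{lem}\label{lem:classify}
Suppose that $\cC_V\to V$ is versal and that the polarized family $\cC\to S$ is induced by a morphism $S\to[V/G]$. Let a smoothing datum for it be given. Then there is a morphism $S'\to S$, inducing an isomorphism in cohomology, such that the family and its datum over $S'$ are induced by a lift $S'\to[V^\circ/\Gamma]$. The class $\alpha$ on $S'$ is the pullback of $\alpha_V$.
\end{lem}
\begin{proof}
By Jouanolou's device \cite{Jou} there is a torsor $S'\to S$ under a vector bundle with $S'$ affine. Replace $S$ by~$S'$. The equivariant bundle $T_V$ induces a bundle $\mathcal V$ on $S$, and pushing out gives a map
\[
\Hom(T,\mathcal V)\to\Ext^1(\Omega_\pi,\pi^*T^\vee).
\]
By \eqref{eq:ext2}, the perfect complex $R\pi_*R\mathcal{H}om(\Omega_\pi,\cO)$ has no cohomology above degree one, so its first cohomology commutes with base change. Since $S$ is affine, versality and Nakayama's lemma show that the displayed map is surjective. A preimage of the class of \eqref{eq:datum} is the required lift.

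Let $\widetilde S\to S$ be the corresponding $\Gamma$-torsor. The last assertion follows from base change along the two maps $S\leftarrow(\widetilde S\times U)/\Gamma\to(V^\circ\times U)/\Gamma$, the first of which is an isomorphism on~$H^4$.
\end{proof}

\subsection{Integral fibres}
\begin{prop}\label{prop:integral}
Given a natural class $\alpha$, there are $r_1,\ldots,r_4\in\Q$ such that
\begin{equation}\label{eq:poly}
\alpha\;=\;r_1\,c_1(T)^2+r_2\,c_2(T)+r_3\,c_1(T)\,\ell+r_4\,\ell^2
\end{equation}
for all families with integral fibres.
\end{prop}
\begin{proof}
Assume first that the family has a section $\sigma$ in the smooth locus of~$\pi$. By property~(ii) we may take $H_i=\cO(F_i\sigma)$. By \cite{Del}, the family is then induced by the Weierstrass family $y^2=x^3+ax+b$ over $V=\C^2$, with $G=\Gm$ and $R^1\pi_*\cO$ corresponding to a generating character. This family is versal, since every first order deformation of an integral genus one curve can be given a section through a prescribed smooth point.

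The set $V^\circ$ is open in a six-dimensional representation of $\Gm\times\GL_2$. At a node or a cusp the module $\sExt^1(\Omega_C,\cO_C)$ is cyclic. Hence, by versality, \eqref{eq:criterion} fails to be surjective only if $C$ is singular and $\varphi$ satisfies two independent linear equations. The complement of $V^\circ$ therefore has codimension at least three. It follows that $H^4_\Gamma(V^\circ)=H^4_\Gamma(\mathrm{pt})$, which is spanned by the four classes in~\eqref{eq:poly}. Lemma~\ref{lem:classify} now gives \eqref{eq:poly}.

For a general family with integral fibres, let $s\colon\cC^{\mathrm{sm}}\to S$ be the smooth locus of~$\pi$. After base change along $s$ the family has a section in its smooth locus. So it suffices to show that $s^*$ is injective in cohomology.

Let $j\colon J\to S$ be the relative Picard scheme of degree zero, and consider
\[
\psi\colon\cC^{\mathrm{sm}}\to J,\qquad x\mapsto\cO(F_1x)\otimes H_1^{-1}.
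\]
On each fibre $\psi$ is, up to translation, multiplication by $F_1$ on an elliptic curve, on $\Gm$, or on~$\mathbb{G}_a$. Thus $\psi$ is \'etale, and on each fibre it is finite and induces an isomorphism in rational cohomology. By Poincar\'e duality on the fibres, the trace map $Rs_!\Q\to Rj_!\Q$ is an isomorphism on all stalks. Its Verdier dual shows that $\psi^*\colon H^*(J)\to H^*(\cC^{\mathrm{sm}})$ is an isomorphism. Since $j$ has a section, $s^*=\psi^*j^*$ is injective.
\end{proof}

\subsection{Reducible fibres}
Let $\PP=\prod_i\PP^{F_i-1}$ and $G=\prod_i\GL_{F_i}$. Let $\cH$ be the subset of the Hilbert scheme of $\PP$ consisting of the genus one curves of degree $F$ which are embedded in each factor by a complete linear system. This subset is open. For the condition $\omega_C\simeq\cO_C$, note that on nearby curves $\omega$ has degree zero on every component and has a non-zero section.

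Every polarized family is induced by a morphism $S\to[\cH/G]$, obtained from the frame bundles of the $\pi_*H_i$. For $0<\gamma<F$ let $\Sigma_\gamma=\Sigma_{F-\gamma}\subset\cH$ be the closure of the set of curves of type $I_2$ (two smooth rational curves meeting in two nodes) whose components have degrees $\gamma$ and $F-\gamma$.

\begin{lem}\label{lem:hilb}
The scheme $\cH$ is smooth and its universal family is versal. The closed set of reducible curves has codimension at least two, and its components of codimension two are the $\Sigma_\gamma$. Near a curve of type $I_2$ this set is smooth, and is cut out by the smoothing parameters of the two nodes.
\end{lem}
\begin{proof}
For $C\in\cH$ we have $H^1(C,H_i)=H^0(C,H_i^{-1})^\vee=0$. The Euler sequences give $H^1(C,T_\PP|_C)=0$. The conormal sequence yields the exact sequence
\[
H^0(N_C)\to\Ext^1(\Omega_C,\cO_C)\to H^1(T_\PP|_C)\to H^1(N_C)\to\Ext^2(\Omega_C,\cO_C).
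\]
With \eqref{eq:ext2}, this proves smoothness and versality. Moreover, $\Ext^1(\Omega_C,\cO_C)$ surjects onto $H^0(\sExt^1(\Omega_C,\cO_C))$. Hence the germ of $\cH$ at $C$ is smooth over the product of the miniversal deformation spaces of the singular points of~$C$. This gives the last assertion.

By the residue theorem, a curve with trivial dualizing sheaf has no separating node. By \cite[Lemma~3.3]{Smy}, a reducible genus one curve is therefore either a cycle of $m\geq2$ rational curves, or a union of $m\geq2$ rational curves through an elliptic $m$-fold point. Cycles of length $m$ occur in codimension~$m$. An elliptic $m$-fold point is a complete intersection only for $m\leq4$. For $m=2,3,4$ it is the simple singularity $A_3$, $D_4$, $S_5$, which occurs in codimension $3$, $4$, $5$ respectively.

Finally, all curves of type $I_2$ are isomorphic, and their line bundles of given bidegree are parametrized by~$\Gm$. So $\Sigma_\gamma$ is dominated by $G\times\Gm^k$, and is irreducible.
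\end{proof}

\begin{defn}\label{def:nu}
Let $\pi\colon X\to B$ be a polarized genus one fibration with classifying map $h\colon B\to[\cH/G]$. For $0<\gamma<F$ put
\[
\nu_\gamma:=\int_Bh^*[\Sigma_\gamma]\quad\text{if }2\gamma\neq F,\qquad\qquad \nu_\gamma:=2\int_Bh^*[\Sigma_\gamma]\quad\text{if }2\gamma=F .
\]
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Subtract the right-hand side of \eqref{eq:poly} from $\alpha_\cH\in H^4_\Gamma(\cH^\circ)$. By Proposition~\ref{prop:integral}, the difference vanishes on the open set of integral curves. On a smooth variety, a class in $H^4$ which vanishes off a closed set of codimension at least two is a linear combination of the classes of its components of codimension two. As $\cH^\circ$ is open in a vector bundle over~$\cH$, Lemma~\ref{lem:hilb} shows that the difference equals $\sum r_\gamma[\Sigma_\gamma]$, summed over the unordered pairs $\{\gamma,F-\gamma\}$. Pull this identity back to $B$ using Lemma~\ref{lem:classify}, and integrate.
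\end{proof}

\section{Gromov--Witten invariants as natural classes}\label{sec:GW}
We use Siebert's formula \cite[Theorem~4.6]{Sie}. If $M$ embeds in a smooth Deligne--Mumford stack and $E$ is a perfect obstruction theory on $M$ with a global resolution, then $[M]^{\mathrm{vir}}$ is the part of dimension $\operatorname{rk}E$ of $c(E^\vee)^{-1}\cap c_F(M)$. Here $c_F(M)$ is Fulton's canonical class, which depends only on~$M$. The hypotheses hold for spaces of stable maps to quasi-projective varieties \cite[Appendix~A]{GP}. A perfect obstruction theory relative to a smooth base induces an absolute one with the same virtual class. So in all cases below, the virtual class depends only on the class of the obstruction theory in $K$-theory.

\begin{prop}\label{prop:GW}
For $g\geq0$ and $d\in\Z^k_{>0}$ there is a natural class $\alpha_{g,d}$ such that $\int_B\alpha_{g,d}=\GW_{g,d}$ for every polarized genus one fibration of degree~$F$.
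\end{prop}
\begin{proof}
Let $\cC\to S$ be a polarized family with a smoothing datum \eqref{eq:datum}. Let $M$ be the stack of stable maps of genus $g$ and degree $d$ to its fibres; it is proper over~$S$. Write $\rho\colon\mathcal D\to M$ for the universal curve, $f\colon\mathcal D\to\cC$ for the universal map, $\EE=\rho_*\omega_\rho$ for the Hodge bundle, and $\mathfrak M_g$ for the stack of prestable curves. By \cite[\S6]{BF}, the complex
\[
E_0:=R\rho_*(Lf^*\Omega_\pi\otimes\omega_\rho)[1]
\]
is an obstruction theory for $M$ relative to $\mathfrak M_g\times S$. Its amplitude is contained in $[-2,0]$, so it need not be a perfect obstruction theory. The smoothing datum gives a distinguished triangle
\[
T^\vee\otimes R\rho_*\omega_\rho[1]\ \to\ E_1\ \to\ E_0,\qquad E_1:=R\rho_*(f^*\cG\otimes\omega_\rho)[1],
\]
where $E_1$ has amplitude in $[-1,0]$ because $\cG$ is locally free.

The complex $R\rho_*\omega_\rho[1]$ has $h^{-1}=\EE$ and $h^0=\cO_M$. The Chern class of $f^*H_1$ in $H^1(\mathcal D,\omega_\rho)$ is a morphism $\cO_M\to R\rho_*\omega_\rho[1]$, and it induces multiplication by $d_1\neq0$ on~$h^0$. Hence $R\rho_*\omega_\rho[1]\simeq\cO_M\oplus\EE[1]$.

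Let $E$ be the cone of the resulting map $T^\vee\to E_1$. It has amplitude in $[-1,0]$, and the octahedral axiom gives a distinguished triangle
\begin{equation}\label{eq:triangle}
T^\vee\otimes\EE[1]\ \to\ E\ \to\ E_0 .
\end{equation}
Therefore $E\to E_0$ is bijective on $h^0$ and surjective on $h^{-1}$, so $E$ is a perfect obstruction theory relative to $\mathfrak M_g\times S$. Since $\det\cG=\omega_\pi\otimes\pi^*\det T^\vee$ is trivial on the fibres, the virtual dimension is
\[
\bigl(3(1-g)-2\bigr)+(3g-3+\dim S)\;=\;\dim S-2 .
\]
Define $\alpha_{g,d}\in H^4(S)$ as the class of the pushforward of $[M]^{\mathrm{vir}}$ to~$S$. By \eqref{eq:triangle} we have $[E]=[E_0]-[T^\vee\otimes\EE]$ in $K$-theory, so $\alpha_{g,d}$ does not depend on the choices made.

A morphism $S'\to S$ of smooth varieties is a regular embedding followed by a smooth projection. The pullback of $E$ is a perfect relative obstruction theory for the family over $S'$, with the required $K$-theory class. Thus $\alpha_{g,d}$ commutes with base change by \cite[Proposition~7.2]{BF}.

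If all fibres are integral, then $M$ is empty unless $d=mF$. In that case $M$ parametrizes maps of degree $m$ onto a fibre, whatever the polarization. Hence $\alpha_{g,d}$ is a natural class.

For a genus one fibration, $M$ is the union of the spaces $\overline M_g(X,\beta)$ with $\pi_*\beta=0$ and $\deg\beta=d$, and $E_1$ is the usual obstruction theory relative to~$\mathfrak M_g$. Since $[E]+[\Omega_B]=[E_1]$, the two absolute obstruction theories have the same $K$-theory class, and hence the same virtual class.
\end{proof}

\section{The product formula}\label{sec:examples}
\subsection{General set-up}
For a polarized genus one fibration, put
\[
\Phi(X):=\sum_{g\geq0}\sum_{d\neq0}\GW_{g,d}\,u^{2g-2}Q^d,\qquad\qquad A(x):=\sum_{r\geq1}\frac{x^r}{r\,\bigl(2\sin\frac{ru}2\bigr)^{2}} .
\]
The coefficients of $\log\mathsf M(x)$ are rational in~$p$, and $\log\mathsf M(x)=A(x)$ under the substitution $p=e^{\ii u}$. By \cite[Theorem~3]{FP}, $A(x)$ is also the contribution of the covers of a smooth rational curve with normal bundle $\cO(-1)^2$. We need three further results.

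\begin{enumerate}[\upshape (A)]
\item\label{it:pardon} (Pardon \cite{Par}.) Let $\beta$ be a curve class on a smooth projective threefold $X$, such that every component of every effective cycle of class $\beta$ has degree zero with respect to~$K_X$. Then $\sum_nP_{n,\beta}(-p)^n$ is a rational function. Its expansion under $p=e^{\ii u}$ is the series of Gromov--Witten invariants of class $\beta$ with possibly disconnected domain and no contracted connected component.

\item\label{it:flop} (Li--Ruan \cite[Theorem~A]{LR}.) Let two projective Calabi--Yau threefolds be related by the flop of disjoint $(-1,-1)$-curves. Identify their curve classes by the map dual to the strict transform of divisors. Then their Gromov--Witten invariants agree, in each genus, in all classes outside the span of the flopped curves.

\item\label{it:conifold} (Li--Ruan \cite[Theorem~B]{LR}.) Let $X'$ be a projective small resolution and $X''$ a projective smoothing of a nodal Calabi--Yau threefold. Then, in each genus, the invariant of $X''$ in a non-zero class is the sum of the invariants of $X'$ in all classes mapping to it.
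\end{enumerate}

\begin{remark}
Statement~(\ref{it:pardon}) does not require $-K_X$ to be nef on all of~$X$. Pardon proves the correspondence on the Grothendieck group of semi-Fano $1$-cycles, that is, cycles all of whose components have non-negative anticanonical degree. Under the stated hypothesis, the compact space of cycles of class $\beta$ defines an element of this group.
\end{remark}

Statement~(\ref{it:pardon}) applies to all classes contracted by a genus one fibration. Hence the coefficients of $Z_\pi$ with respect to $Q$ are rational in $p$, and
\begin{equation}\label{eq:MNOP}
Z_\pi\big|_{p=e^{\ii u}}\;=\;\exp\Phi(X).
\end{equation}

Alongside the $\alpha_{g,d}$ we use the natural class $\pi_*\bigl(c_3(\cG^\vee)-c_1(\cG^\vee)c_2(\cG^\vee)\bigr)$. It commutes with base change because $\pi$ is flat and proper. For a genus one fibration its integral is $\int_Xc_3(T_X\otimes\omega_X)=-\nu_F$.

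\subsection{First examples: four Weierstrass models}
We polarize Weierstrass models by multiples of the section. Write $v=(c_1^2,\,c_2,\,c_1\ell,\,\ell^2)$ for the four Chern numbers on the base.

\paragraph{Trivial fibrations.} Let $X=B\times C$, with $C$ an elliptic curve and $B=\PP^2$ or $\PP^1\times\PP^1$. Then $v=(9,3,0,0)$ or $(8,4,0,0)$, and $\nu_F=0$. We have
\[
\GW_{g,mF}=\int_{B\times[\overline M_g(C,m)]^{\mathrm{vir}}}e(\EE^\vee\otimes T_B),
\]
which is zero for $g=0$. For $g\geq1$, the part of the integrand of top degree on $B$ is
\[
c_1^2\,\lambda_g\lambda_{g-2}+c_2\,(\lambda_{g-1}^2-2\lambda_g\lambda_{g-2}),\qquad \lambda_i=c_i(\EE).
\]
Pulling back a non-zero $1$-form from $C$ gives a nowhere vanishing section of~$\EE$, so $\lambda_g=0$. For $g\geq2$ the second term vanishes by Mumford's relation $c(\EE)c(\EE^\vee)=1$. In genus one we obtain $c_2$ times the weighted number $\sum_{j\mid m}1/j$ of unramified covers. Thus
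\[
\Phi(X)=-c_2\sum_{m\geq1}\log(1-q^m).
\]

\paragraph{A K3 surface times a line.} Let $X=K\times\PP^1$, where $K\to\PP^1$ is a smooth Weierstrass K3 surface. Then $v=(8,4,-4,0)$. Both $c_3(X)$ and $c_1(X)c_2(X)$ equal~$48$, so $\nu_F=0$. The surface $K$ deforms to one on which no multiple of the fibre class is algebraic, so $\Phi(X)=0$.

\paragraph{The Calabi--Yau threefold over the plane.} Let $X_W\to\PP^2$ be a smooth Weierstrass model with $\cN=\cO(-3)$. Then $v=(9,3,-9,9)$ and $\nu_F=-e(X_W)=540$. Toda's theorem \cite[Theorem~6.9]{Tod} states that $Z_\pi=\prod_{m\geq1}(1-q^m)^{-3}\,\mathsf M(q^m)^{540}$. By \eqref{eq:MNOP},
\[
\Phi(X_W)=-3\sum_{m\geq1}\log(1-q^m)+540\sum_{m\geq1}A(q^m).
\]

\medskip
In all four cases $\nu_F=60\int_B\ell^2$, and $\Phi(X)$ equals
\[
\Phi_0:=-\chi\sum_{m\geq1}\log(1-q^m)+60\int_B\ell^2\ \sum_{m\geq1}A(q^m).
\]
Both expressions are linear in~$v$, and the four vectors $v$ are linearly independent. Theorem~\ref{thm:natural} and Proposition~\ref{prop:GW} therefore give the following.

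\begin{prop}\label{prop:reduction}
There are series $R_\gamma=R_{F-\gamma}$ and numbers $s_\gamma=s_{F-\gamma}$ such that for every polarized genus one fibration of degree~$F$,
\[
\Phi(X)=\Phi_0+\frac12\sum_{0<\gamma<F}\nu_\gamma R_\gamma,\qquad\qquad \nu_F=60\int_B\ell^2+\frac12\sum_{0<\gamma<F}\nu_\gamma s_\gamma .
\]
\end{prop}

This already proves Theorem~\ref{thm:OS}. Indeed, by \eqref{eq:MNOP} the coefficients on its two sides are rational functions of $p$ with the same expansion at $p=1$.

\subsection{Last example: a threefold with 108 reducible fibres}
Let $a_i$ be a general form of degree $3i$ on $\PP^2$, and let $\overline Y\to\PP^2$ be the Weierstrass model
\[
y^2+a_3y=x^3+a_2x^2+a_4x .
\]
Adding a term $a_6$ deforms it to~$X_W$. Let $\sigma_0$ be the section at infinity, and let
\[
\sigma_1=\{x=y=0\},\qquad \sigma_1'=\{x=y+a_3=0\}.
\]
The divisor of $x$ shows that $\sigma_1+\sigma_1'\sim2\sigma_0$ modulo divisors from the base.

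By Bertini's theorem $\overline Y$ is smooth away from~$\sigma_1$. Along $\sigma_1$ it is singular exactly over the $9\cdot12=108$ points $a_3=a_4=0$. At these points $a_2\neq0$. By the Morse lemma, $\overline Y$ then has the local equation $UV=w_1w_2$, where $w_1,w_2$ are local coordinates on the base.

Blowing up $\sigma_1'$ gives a projective small resolution~$Y$. It is a Calabi--Yau threefold with
\begin{equation}\label{eq:euler}
e(Y)=e(X_W)+2\cdot108 .
\end{equation}
The morphism $Y\to\PP^2$ is a genus one fibration with $\cN=\cO(-3)$. It has $108$ fibres of type $I_2$, and its other fibres are integral. In the two charts of the resolution, the nodes of such a fibre have smoothing parameters $w_1$ and~$w_2$.

Record the class of a contracted curve by its degrees $(a,b)$ on $\sigma_1$ and~$\sigma_0$. An exceptional curve has degree $-1$ on $\sigma_1'$, and hence class $(1,0)$. The other component of its fibre has class $(0,1)$.

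Given $0<\gamma<F$, put
\begin{equation}\label{eq:pol}
H_i:=\cO\bigl(\gamma_i\sigma_1+(F_i-\gamma_i)\sigma_0\bigr).
\end{equation}
On an integral genus one curve or a curve of type $I_2$, an ample line bundle of degree at least three is very ample \cite[Theorem~1.1]{CFHR}. So \eqref{eq:pol} is a polarization of degree~$F$. By Lemma~\ref{lem:hilb}, its classifying map meets $\Sigma_\gamma$ transversally in $108$ points, and meets no other component of the reducible locus. Proposition~\ref{prop:reduction} and \eqref{eq:euler} give
\begin{equation}\label{eq:test}
\Phi(Y)=\Phi(X_W)+108\,R_\gamma,\qquad\qquad s_\gamma=-2 .
\end{equation}

\begin{prop}\label{prop:I2}
One has $\displaystyle R_\gamma=\sum_{m\geq0}\bigl(A(Q^\gamma q^m)+A(Q^{F-\gamma}q^m)-2A(q^{m+1})\bigr)$.
\end{prop}
\begin{proof}
Let $n(a,b)\in\Q(\!(u)\!)$ be the generating series, over all genera, of the connected invariants of $Y$ in the contracted classes of degrees $(a,b)$. It has the following properties.
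\begin{enumerate}[\upshape (a)]
\item $n(a,b)=0$ if $a<0$ or $b<0$, since there are no such curves.

\item $\sum_{a>0}n(a,0)\,x^a=108\,A(x)$, since maps of these degrees cover an exceptional curve.

\item $n(a,b)=n(b,a)$. To see this, take $F=(3,3)$ and apply \eqref{eq:test} with $\gamma=(1,2)$ and with $\gamma=(2,1)$. The right-hand sides agree. The coefficients of $Q^{(a+2b,\,2a+b)}$ on the left are $n(a,b)$ and $n(b,a)$ respectively.

\item $n(a,b)=n(2b-a,b)$ for $b>0$. The involution $y\mapsto-y-a_3$ of $\overline Y$ fixes $\sigma_0$ and exchanges $\sigma_1$ and~$\sigma_1'$. It therefore identifies $Y$ with its flop in the exceptional curves. Now apply~(\ref{it:flop}), using $\sigma_1'\sim2\sigma_0-\sigma_1$.

\item For $b>0$, the sum $\sum_an(a,b)$ is the coefficient of $q^b$ in $\Phi(X_W)$, by~(\ref{it:conifold}).
\end{enumerate}
Let $r>0$ and $b>0$. By (d) and~(c),
\[
n(b+r,b)=n(b-r,b)=n(b,b-r).
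\]
Iterate this. If $r\nmid b$, we reach a pair with a negative entry, and $n(b+r,b)=0$ by~(a). If $r\mid b$, we find $n(b+r,b)=n(r,0)$. With (b) and (c), this gives
\[
\sum_{a\neq b}n(a,b)\,x^ay^b=108\sum_{m\geq0}\bigl(A(x^{m+1}y^m)+A(x^my^{m+1})\bigr).
\]
Keep the terms with $b>0$, and put $x=1$ and $y=q$. Then (e) yields
\[
\sum_{b>0}n(b,b)\,q^b=\Phi(X_W)-216\sum_{m\geq1}A(q^m).
\]
For the polarization \eqref{eq:pol}, the series $\Phi(Y)$ is $\sum n(a,b)\,x^ay^b$ evaluated at $x=Q^\gamma$ and $y=Q^{F-\gamma}$. The statement follows from~\eqref{eq:test}.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inserting $s_\gamma=-2$ in Proposition~\ref{prop:reduction} gives~\eqref{eq:sum}. Inserting Proposition~\ref{prop:I2}, and using $\nu_\gamma=\nu_{F-\gamma}$ and~\eqref{eq:sum}, gives
\begin{equation}\label{eq:Phi}
\Phi(X)=-\chi\sum_{m\geq1}\log(1-q^m)+\nu_F\sum_{m\geq1}A(q^m)+\sum_{0<\gamma<F}\nu_\gamma\sum_{m\geq0}A(Q^\gamma q^m).
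\end{equation}
By \eqref{eq:MNOP}, the coefficients of $Q^d$ on the two sides of \eqref{eq:main} are rational functions of $p$ with the same expansion at $p=1$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Put $w=2g-2$ and $\kappa=|B_{2g}|/(2g\,w!)$. The coefficient of $u^{w}$ in $A(x)$ is $\kappa\Li_{1-w}(x)$. By \cite[Theorem~4]{FP}, the constant maps contribute
\[
\GW_{g,0}=\frac{(-1)^g}2\,\frac{\kappa\,|B_w|}{w}\int_X\bigl(c_3(X)-c_1(X)c_2(X)\bigr)=-\kappa\,\nu_F\,\frac{B_w}{2w}.
\]
By \eqref{eq:Phi} and the symmetry of the $\nu_\gamma$, we therefore have
\begin{align*}
\frac{\mathcal F_g}{\kappa}={}&\nu_F\Bigl(-\frac{B_w}{2w}+\sum_{m\geq1}\Li_{1-w}(q^m)\Bigr)\\
&+\frac12\sum_{0<\gamma<F}\nu_\gamma\sum_{m\geq0}\bigl(\Li_{1-w}(Q^\gamma q^m)+\Li_{1-w}(Q^{-\gamma}q^{m+1})\bigr).
\end{align*}
For $\operatorname{Im}z>0$, the Lipschitz formula reads
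\[
\sum_{n\in\Z}\frac1{(z+n)^w}=\frac{(2\pi\ii)^w}{(w-1)!}\Li_{1-w}(e^{2\pi\ii z}).
\]
It identifies the right-hand side above with
\[
\frac{(w-1)!}{2(2\pi\ii)^w}\Bigl(\nu_F\,e_w(\tau)+\sum_{0<\gamma<F}\nu_\gamma\,E_w(\tau,\gamma\cdot t)\Bigr),
\]
which proves~(i).

For~(ii), note that \eqref{eq:Phi} gives $\GW_{0,\gamma}=\sum_{r\mid\gamma}r^{-3}\nu_{\gamma/r}$ for $0<\gamma<F$. By M\"obius inversion and symmetry, $\nu_\gamma\neq0$ implies that both $\gamma$ and $F-\gamma$ are degrees of effective contracted cycles. So $H$ has an integral degree $j$ on $\gamma$, with $0<j<N$. The substitution turns $e_w(\tau)$ into $e_w(N\tau')$, and it turns $E_w(\tau,\gamma\cdot t)$ into
\[
\sum_{m\equiv j\bmod N}\ \sum_{n\in\Z}\frac1{(m\tau'+n)^w}.
\]
These are the classical Eisenstein series of weight $w$ for $\Gamma_1(N)$. They are modular for $w\geq4$ and quasimodular for $w=2$.
\end{proof}

\end{document}
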